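\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{sub}[equation]{}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Nbar}{\overline{\mathcal{N}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}

\title[Connectedness of moduli of nilpotent opers]{Connectedness of moduli of nilpotent opers and applications to Mochizuki's stack of nilcurves}
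\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stack of smooth $r$-pointed curves of genus $g$ in characteristic $p$ equipped with a $G$-oper of nilpotent $p$-curvature. For $G=\PGL_2$ this is the stack of nilcurves on which $p$-adic Teichm\"uller theory is built. We show that it is connected when $g\geq 3$, and when $g=2$ and $r\geq 1$. This holds for every choice of radii and every simple adjoint group $G$ with Coxeter number less than $p/2$. We also show that its compactification is connected for all $(g,r)\neq(0,3)$. The proof degenerates the stack to the Frobenius kernel of the Hitchin base and uses the positivity of the latter along complete families of curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Let $k=\overline{\mathbb{F}}_p$, let $G$ be a simple adjoint group over $k$, and suppose $2g-2+r>0$. Write $\cN^\rho_{g,r}$ for the stack which classifies smooth $r$-pointed curves of genus $g$ together with a $G$-oper of nilpotent $p$-curvature. The opers have logarithmic poles at the marked points, and $\rho$ prescribes their \emph{radii}, that is, the characteristic polynomials of their residues. Allowing stable curves gives a compactification $\Nbar^\rho_{g,r}$, and the projection
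$$
\Nbar^\rho_{g,r}\longrightarrow \Mbar_{g,r}
$$
is finite and flat \cite{Moc96,JP15,BT16,Wak22}.

When $G=\PGL_2$ and the radii are zero one obtains Mochizuki's stack $\cN_{g,r}$ of \emph{nilcurves}. Its ordinary points are those to which $p$-adic Teichm\"uller theory attaches canonical liftings. These stacks are usually reducible. For instance, when $r=0$ the \emph{dormant} nilcurves, whose $p$-curvature vanishes, form one component, and the ordinary ones lie on others. A basic question is therefore whether the components hang together: can any two nilcurves be deformed into one another? The connectedness results we know of are the following:
\begin{enumerate}
\item For $G=\PGL_2$, Mochizuki showed that the compactified stack $\Nbar_{g,r}$ is connected and that the dormant locus is irreducible. See \cite[Introduction, \S1]{Moc99}.
\item For $G=\PGL_2$, irreducibility of the dormant locus was extended to higher level by Wakabayashi. See \cite{Wak25}.
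\item For dormant opers of higher rank on elliptic curves, connectedness was proved by Karube and Wakabayashi. See \cite{KW25}.
\end{enumerate}
The first result does not answer the question for smooth curves, because two components may meet only over the boundary of $\Mbar_{g,r}$. As far as we know, the connectedness of $\cN_{g,r}$ has remained open in every genus $g\geq 3$, as has that of $\Nbar^\rho_{g,r}$ for groups of higher rank. Here we prove both.

\subsection*{Main result}
Let $h$ be the Coxeter number of $G$. We assume throughout that
\begin{equation}\label{char}
p>2h,\qquad\text{or that}\qquad G=\PGL_2\text{ and }p=3.
\end{equation}
We also assume the radii come from $\mathbb{F}_p$-points of a split Cartan subalgebra, since otherwise there are no nilpotent opers.

\begin{theorem}\label{A}
\leavevmode
\begin{enumerate}
\item If $g\geq 3$, or if $g=2$ and $r\geq 1$, then $\cN^\rho_{g,r}$ is connected. In particular, for these $(g,r)$ the stack of nilcurves is connected in every odd characteristic.
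\item If $(g,r)\neq(0,3)$ then $\Nbar^\rho_{g,r}$ is connected.
\end{enumerate}
\end{theorem}

Part (1) comes from a stronger statement: the components are already joined over any single complete curve in $\cM_{g,r}$.

\begin{theorem}\label{B}
Let $g\geq2$, let $C$ be a smooth connected projective curve, and let $C\to\cM_{g,r}$ be a morphism which is non-constant on the coarse space. Then every global function on $\cN^\rho_{g,r}\times_{\cM_{g,r}}C$ is constant.
\end{theorem}

It follows that, in the range of Theorem~\ref{A}(1), the stack $\cN^\rho_{g,r}$ is connected in codimension one and stays connected over every connected finite cover of $\cM_{g,r}$ (Corollary~\ref{cor}).

Some restriction on $(g,r)$ is necessary in Theorem~\ref{A}(1). We check in Section~\ref{four} that $\cN_{0,4}$ is disconnected for every odd $p$, although its compactification is connected. The types excluded from Theorem~\ref{A}(1), namely $g\leq 1$ and $(g,r)=(2,0)$, are exactly those for which the coarse space of $\cM_{g,r}$ is affine. Our method says nothing about $\cN^\rho_{g,r}$ for these, and we do not determine which of them give a connected stack. Nor do we address the dormant locus in higher rank.

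\subsection*{Method}
The argument has three steps.

\subsubsection*{Part 1: Degeneration}
The opers on a family $\pi:Y\to S$ with marked divisor $D$ form a torsor under the Hitchin base
$$
\cH=\bigoplus_i\pi_*\big(\omega_{Y/S}(D)^{d_i}(-D)\big),
$$
where the $d_i$ are the degrees of $G$. The equations for nilpotence have $p$-th powers as their leading terms. This is how finiteness and flatness are proved in \cite{Moc96,BT16,Wak22}. We use the global form of this fact: the structure sheaf of the nilpotent locus has a canonical filtration, whose associated graded is the ring of functions on the Frobenius kernel of $\cH$. Apart from the constants, each graded piece embeds in a sum of positive tensor powers of $\cH^\vee$. So if these tensor powers have no sections over $S$ then the nilpotent locus has no non-trivial idempotents.

\subsubsection*{Part 2: Complete families}
By flatness, it is enough to prove connectedness after one base change, which we are free to choose. We use families over projective curves on which $\omega_{Y/S}(D)$ is as positive as possible. For Theorem~\ref{A}(1) all the fibres must be smooth, and for large $r$ the construction of such families uses that $k=\overline{\mathbb{F}}_p$.

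\subsubsection*{Part 3: Vanishing}
On these families we embed a Frobenius pull-back of $\cH^\vee$ into a sum of negative line bundles. For this we combine Tango's criterion for injectivity of Frobenius on $H^1$ \cite{Tan72} with Serre vanishing. This way of proving positivity of direct images follows Patakfalvi \cite{Pat14}; see also \cite{Szp81,Kol90} for earlier positivity results in characteristic $p$.

\section{Notation}

\begin{sub}\label{group}
We give $G$ its split $\mathbb{F}_p$-structure and fix a pinning, with maximal torus $T$ and Borel subgroup $B$. Write $\mathfrak{g}$ and $\mathfrak{t}$ for the Lie algebras of $G$ and $T$, and $\ell$ for the rank. Let $\gamma:\mathbb{G}_m\to T$ be the cocharacter which pairs to $1$ with each simple root. It defines a grading $\mathfrak{g}=\bigoplus_j\mathfrak{g}_j$.

The pinning gives a principal $\mathfrak{sl}_2$-triple with nilpotent elements $u_\pm\in\mathfrak{g}_{\pm1}$. The centraliser of $u_+$ has an $\mathbb{F}_p$-rational basis $v_1,\ldots,v_\ell$ with $v_i\in\mathfrak{g}_{d_i-1}$, where $d_1,\ldots,d_\ell\geq 2$ are the degrees of $G$. Under \eqref{char} the Kostant slice $u_-+\sum kv_i$ maps isomorphically onto $\mathfrak{c}=\operatorname{Spec}k[\mathfrak{g}]^G$. Hence $k[\mathfrak{g}]^G$ has homogeneous generators $P_i$, of degree $d_i$ and defined over $\mathbb{F}_p$, with
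\begin{equation}\label{kostant}
P_i\Big(u_-+\sum_jq_jv_j\Big)=q_i .
\end{equation}
They satisfy
\begin{equation}\label{ppower}
P_i(A^{[p]})=P_i(A)^p,\qquad A\in\mathfrak{g}.
\end{equation}
Indeed, both sides are invariant, so it is enough to check this on $\mathfrak{t}$. There the operation $A\mapsto A^{[p]}$ raises $\mathbb{F}_p$-rational coordinates to their $p$-th powers.

We fix $\rho=(\rho_1,\ldots,\rho_r)$ with each $\rho_j$ in the image of $\mathfrak{t}(\mathbb{F}_p)\to\mathfrak{c}(k)$.
\end{sub}

\begin{sub}\label{family}
By a \emph{family} we mean an $r$-pointed stable curve $\pi:Y\to S$ of genus $g$, with smooth generic fibre, over a smooth connected $k$-scheme $S$. Then $Y$ is integral. Write $D=D_1+\ldots+D_r$ for the sum of the marked sections, $\omega$ for the relative dualising sheaf, and
$$
L=\omega(D).
$$
The line bundle $L$ is ample on fibres and trivial on each $D_j$. For $m\geq 2$ set
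$$
\cH_m=\pi_*\big(L^m(-D)\big)=\pi_*(\omega\otimes L^{m-1}),\qquad \cH=\bigoplus_{i=1}^\ell\cH_{d_i}.
$$
By Serre duality $\cH_m$ is a vector bundle whose formation commutes with base change, and $\cH_m^\vee=R^1\pi_*L^{1-m}$. We write $F$ for the absolute Frobenius of any $k$-scheme.
\end{sub}

\section{Opers}

Here we collect what we need from the theory of opers. Recall that a $G$-oper on $(Y,D)$ is a $B$-bundle, together with a relative logarithmic connection on the induced $G$-bundle satisfying the usual transversality condition. Its radius at $D_j$ is the image in $\mathfrak{c}$ of its residue there. The following description is proved in \cite[Theorem A and Chapter 2]{Wak22}. It goes back to Beilinson and Drinfeld in characteristic zero, and to \cite[Chapter I]{Moc96} for $\PGL_2$.

\begin{theorem}\label{opers}
For any family, the $G$-opers of radii $\rho$ are classified by a torsor $\Op\to S$ under the vector bundle $\cH$, compatibly with base change. Let $x$ be a relative \'etale coordinate on an open subset of $Y$ which avoids $D$ and the nodes. On this subset each oper can be written uniquely as
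\begin{equation}\label{normal}
d+\Big(u_-+\sum_iq_iv_i\Big)dx
\end{equation}
and a section $(\phi_i\,dx^{d_i})_i$ of $\cH$ acts by $q_i\mapsto q_i+\phi_i$.
\end{theorem}

\begin{sub}\label{pcurv}
The $p$-curvature $\psi$ of an oper is a section of its adjoint bundle twisted by $L^p$. We use the following standard properties; see \cite[Chapter 3]{Wak22}.
\begin{enumerate}
\item For a connection $d+A\,dx$, and $\partial=d/dx$, one has $\psi=(\partial+A)^{[p]}dx^p$. In particular $\partial\psi+[A,\psi]=0$. By Jacobson's formula $(\partial+A)^{[p]}-A^{[p]}$ is a Lie polynomial of degree $<p$ in $A$ and its derivatives.
\item At a marked point with residue $R$ the value of $\psi$ is $R^{[p]}-R$.
\end{enumerate}
\end{sub}

\begin{definition}
Let $N\subset\Op$ be the closed subscheme on which the sections $P_i(\psi)$ of $\pi_*L^{pd_i}$ vanish for $i=1,\ldots,\ell$. Applying this to the universal curve over \'etale charts of $\Mbar_{g,r}$ defines $\Nbar^\rho_{g,r}$. Its restriction to $\cM_{g,r}$ is $\cN^\rho_{g,r}$. For any family, $N=\Nbar^\rho_{g,r}\times_{\Mbar_{g,r}}S$.
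\end{definition}

\section{Degenerating the nilpotent locus}

Fix a family $\pi:Y\to S$. The first two lemmas below are known (see the references in the introduction). We include proofs because we need their precise form.

\begin{sub}
Raising sections to the $p$-th power defines a map of vector bundles $F^*\cH_m\to\pi_*L^{pm}$. It is injective on each fibre, because stable curves are reduced and $k$ is perfect. We use it to view $F^*\cH_m$ as a subbundle of $\pi_*L^{pm}$.
\end{sub}

\begin{lemma}\label{descend}
Over $\Op$, the section $P_i(\psi)$ lies in the pull-back of $F^*\cH_{d_i}$.
\end{lemma}
\begin{proof}
The scheme $\Op$ is integral, so it is enough to check this for a single oper on a smooth closed fibre $X$ of $\pi$. Locally write $P_i(\psi)=\phi\,dx^{pd_i}$. Since $\partial\psi=-[A,\psi]$ and $P_i$ is invariant we have $\partial\phi=0$. Therefore $P_i(\psi)=s^p$ for a rational section $s$ of $L^{d_i}|_X$, and $s$ is regular because $s^p$ is.

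Let $R$ be the residue at a marked point. By the choice of $\rho$, its semisimple part is conjugate into $\mathfrak{t}(\mathbb{F}_p)$, and so is fixed by $[p]$. Thus $R^{[p]}-R$ is nilpotent. By \ref{pcurv}(2) the section $s$ vanishes at the marked point.
\end{proof}

\begin{sub}\label{coords}
Working locally on $S$, choose a section of $\Op$ and, for each $i$, a basis $(\phi_a)_{a\in I_i}$ of the $i$-th summand $\cH_{d_i}$ of $\cH$. This identifies the ring of functions on $\Op$ with a polynomial ring $\cO_S[y_a]$. Give $y_a$ the weight $w_a=d_i$ for $a\in I_i$, and filter this ring by weighted degree.

Changing the section translates each $y_a$ by a function on $S$. Changing the bases transforms variables of the same weight linearly. Hence the filtration is globally defined, and its associated graded is $\Sym\cH^\vee$, with the summand $\cH_{d_i}^\vee$ placed in degree $d_i$.

By Lemma~\ref{descend} we can write
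$$
P_i(\psi)=\sum_{a\in I_i}V_a\,\phi_a^p,\qquad V_a\in\cO_S[y],
$$
and the $V_a$ generate the ideal of $N$.
\end{sub}

\begin{lemma}\label{leading}
The polynomial $V_a-y_a^p$ has weighted degree $<pw_a$.
\end{lemma}
\begin{proof}
For the connection \eqref{normal}, $P_i(\psi)$ is a universal polynomial in the $q_j$ and their derivatives. Give $q_j$ and all of its derivatives the weight $d_j$. We claim that
\begin{equation}\label{universal}
P_i(\psi)=q_i^p+(\text{terms of weight}<pd_i).
\end{equation}
Put $A=u_-+\sum q_jv_j$. For a non-zero constant $t$ we have
$$
\operatorname{Ad}\gamma(t)(tA)=u_-+\sum_jt^{d_j}q_jv_j .
$$
So replacing each $q_j$ by $t^{d_j}q_j$ turns $P_i(\psi)$ into $P_i\big((\partial+tA)^{[p]}\big)$. By \ref{pcurv}(1) this is a polynomial in $t$ of degree at most $pd_i$, in which the coefficient of $t^{pd_i}$ is $P_i(A^{[p]})$. This coefficient equals $q_i^p$ by \eqref{kostant} and \eqref{ppower}, which proves \eqref{universal}.

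By Theorem~\ref{opers} the universal oper has $q_j=q_j^0+\sum_{a\in I_j}y_a\phi_a$ in any coordinate chart, with $q^0_j$ independent of $y$. Substituting into \eqref{universal} shows that $\sum_{a\in I_i}(V_a-y_a^p)\phi_a^p$ has weighted degree $<pd_i$. The $\phi_a^p$ are linearly independent over $\cO_S$, and they remain so on the chart since $Y$ is integral. The lemma follows.
\end{proof}

\begin{proposition}\label{degenerate}
The morphism $N\to S$ is finite and flat. The push-forward $\cA$ of $\cO_N$ to $S$ has a finite increasing filtration such that
\begin{enumerate}
\item $\operatorname{gr}_0\cA=\cO_S$,
\item for $w>0$, the sheaf $\operatorname{gr}_w\cA$ embeds in a finite direct sum of bundles $(\cH^\vee)^{\otimes j}$ with $j\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Give $\cA$ the image of the filtration from \ref{coords}. Locally, consider the products $y^\alpha V^\beta$ for multi-indices $\alpha,\beta$ with all $\alpha_a<p$. By Lemma~\ref{leading} the leading term of $y^\alpha V^\beta$ is $y^{\alpha+p\beta}$, and each monomial arises in this way exactly once. So these products form an $\cO_S$-basis of $\cO_S[y]$ which is compatible with the filtration. The ideal of $N$ is spanned by those with $\beta\neq0$. It follows that $\cA$ is locally free on the $y^\alpha$, and that
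$$
\operatorname{gr}\cA=\Sym\cH^\vee/(y^p:y\in\cH^\vee).
$$
This gives (1). For (2) consider the symmetrisation map
$$
\Sym^j\cH^\vee\to(\cH^\vee)^{\otimes j},\qquad z_1\cdots z_j\mapsto\sum_{\sigma\in S_j}z_{\sigma(1)}\otimes\ldots\otimes z_{\sigma(j)} .
$$
It sends $y^\alpha$ to $\prod_a\alpha_a!$ times the sum of the distinct basis tensors of content $\alpha$. Its kernel is therefore spanned by the monomials with some $\alpha_a\geq p$. Thus the part of $\operatorname{gr}\cA$ of ordinary degree $j$ embeds in $(\cH^\vee)^{\otimes j}$. Since $\operatorname{gr}_w\cA$ lies in positive ordinary degree when $w>0$, we obtain (2).
\end{proof}

\begin{remark}
It is important in (2) that the graded pieces are \emph{subsheaves} of tensor powers of $\cH^\vee$. For a general closed subscheme of $N$, such as the dormant locus, one only gets quotients of these pieces, and a quotient of a negative bundle can have sections.
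\end{remark}

\section{Positive families}

In this section and the next, the base of every family is a smooth connected projective curve $C$. Thus $Y$ is a normal projective surface. Note that $L\cdot D_j=0$ for each $j$.

\begin{definition}
A family over $C$ is \emph{positive} if $L^2>0$ and $L\cdot\Gamma>0$ for every irreducible curve $\Gamma\subset Y$ other than $D_1,\ldots,D_r$.
\end{definition}

\begin{lemma}\label{ample}
For a positive family $D_j^2<0$ for each $j$, and $L^n(-D)$ is ample for all large $n$.
\end{lemma}
\begin{proof}
The first claim follows from the Hodge index theorem. For the second we check the Nakai--Moishezon criterion, writing line bundles additively. Clearly $(nL-D)^2>0$ for large $n$. Since the $D_j$ are disjoint, $(nL-D)\cdot D_j=-D_j^2>0$.

As $L$ is nef and big, $mL-D$ is linearly equivalent to an effective divisor $E$ for some $m$. Let $\Gamma$ be an irreducible curve other than the $D_j$. If $\Gamma$ is not a component of $E$ then $(nL-D)\cdot\Gamma\geq(n-m)L\cdot\Gamma>0$ for $n>m$. Only finitely many $\Gamma$ remain, and each has $(nL-D)\cdot\Gamma>0$ for large $n$.
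\end{proof}

\begin{lemma}\label{criterion}
Suppose $L\cong M(D')$ with $M$ nef and $0\leq D'\leq D$. Assume that $M\cdot L>0$, and that every irreducible curve $\Gamma\not\subset D$ with $M\cdot\Gamma=0$ meets $D'$. Then the family is positive.
\end{lemma}
\begin{proof}
We have $L^2=L\cdot M>0$. For $\Gamma\not\subset D$, both terms in $L\cdot\Gamma=M\cdot\Gamma+D'\cdot\Gamma$ are non-negative and at least one is positive.
\end{proof}

\begin{sub}\label{cited}
We use the following three results. Recall that a family of unmarked curves is isotrivial if its general closed fibres are all isomorphic.
\begin{enumerate}
\item For a non-isotrivial family of unmarked stable curves of genus $g\geq2$ over $C$, with smooth generic fibre, $\omega$ is ample on $Y$ \cite{Szp81}.
\item On a projective surface over $\overline{\mathbb{F}}_p$, every nef and big line bundle is semiample \cite{Art62,Kee99}.
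\item For $g\geq3$ there is a non-isotrivial family of smooth curves of genus $g$ over some $C$. This is the well-known consequence of the fact that the boundary of the Satake compactification of the moduli space of curves has codimension at least two. See \cite{Oor74}, and \cite{FC90} for the compactification in characteristic $p$.
\end{enumerate}
\end{sub}

\begin{lemma}\label{smoothpositive}
Let $g\geq2$ and let $C\to\cM_{g,r}$ be non-constant on the coarse space. Then the corresponding family is positive.
\end{lemma}
\begin{proof}
If the unmarked family $Y\to C$ is not isotrivial then $\omega$ is ample by \ref{cited}(1), and Lemma~\ref{criterion} applies with $M=\omega$ and $D'=D$.

Positivity can be checked after a finite surjective base change. So in the isotrivial case we may assume $Y=X\times C$, with $D_j$ the graph of a map $x_j:C\to X$. At least one $x_j$ is non-constant, and hence surjective. Again take $M=\omega$, which is the pull-back of $\omega_X$, and $D'=D$. Then $M\cdot L=M\cdot D>0$. The irreducible curves of degree zero for $M$ are the $\{x\}\times C$, and these meet $D$.
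\end{proof}

The next construction is of the kind used in \cite{Cho23} to produce complete subvarieties of $\cM_{g,r}$.

\begin{lemma}\label{complete}
If $g\geq3$, or if $g=2$ and $r\geq1$, then there is a morphism $C\to\cM_{g,r}$ as in Lemma~\ref{smoothpositive}.
\end{lemma}
\begin{proof}
For $r=0$ this is \ref{cited}(3). For $r\geq1$ fix a smooth curve $X$ of genus $g$. As $X$ has finitely many automorphisms, it is enough to find $C$ and non-constant maps $x_1,\ldots,x_r:C\to X$ with disjoint graphs. For $r=1$ take the identity of $X$.

Given $r$ such maps, with graphs $D_j\subset X\times C$, we construct one more. We have $D_j^2=-(2g-2)\deg x_j<0$. Choose an ample divisor $H$ for which each $a_j=-(H\cdot D_j)/D_j^2$ is an integer. Then $H'=H+\sum a_jD_j$ is nef and big, and $H'\cdot D_j=0$ for all $j$. By \ref{cited}(2) some multiple of $H'$ has no base points. A general member of its linear system contains none of the $D_j$, and so is disjoint from them.

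Let $C'$ be the normalisation of a component of this member. Every curve $X\times\{c\}$ or $\{x\}\times C$ meets $D_1$, so both projections $C'\to C$ and $C'\to X$ are non-constant. Over $C'$, the pull-backs of $x_1,\ldots,x_r$ together with $C'\to X$ are $r+1$ maps of the required kind.
\end{proof}

\begin{lemma}\label{stablepositive}
A positive family of type $(g,r)$ exists whenever $(g,r)\neq(0,3)$.
\end{lemma}
\begin{proof}
If $r=0$ take any non-isotrivial family and use \ref{cited}(1).

If $(g,r)=(1,1)$ take a family with non-constant $j$-invariant. Then $\omega$ is pulled back from a line bundle on $C$. This has positive degree, because the discriminant is a non-zero section of its twelfth power which vanishes at the singular fibres. All fibres are irreducible, so Lemma~\ref{criterion} applies with $M=\omega$ and $D'=D$.

In the remaining cases $r\geq 1$ and $s=2g-2+(r-1)>0$. Choose a smooth curve $X$ of genus $g$ with distinct points $z_1,\ldots,z_{r-1}$. Let $Y$ be the blow-up of $X\times X$ at the points $(z_j,z_j)$, with exceptional curves $E_j$, and let $\pi$ be the second projection. Let $D_j$ be the strict transform of $\{z_j\}\times X$ for $j<r$, and let $D_r$ be the strict transform of the diagonal. This is a family of type $(g,r)$. Since $\omega=\operatorname{pr}_1^*\omega_X(\sum E_j)$ we have
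$$
L=M(D_r),\qquad M=\operatorname{pr}_1^*\omega_X(z_1+\ldots+z_{r-1}).
$$
Here $M$ is nef and $M\cdot L=s>0$. The irreducible curves of degree zero for $M$ are the components of the fibres of $\operatorname{pr}_1$. Apart from $D_1,\ldots,D_{r-1}$ these all meet $D_r$. So Lemma~\ref{criterion} applies with $D'=D_r$.
\end{proof}

\section{Vanishing}

The following is a variant of Tango's criterion \cite{Tan72}.

\begin{lemma}\label{tango}
Let $X$ be a smooth connected projective curve of genus $g$, let $Z\geq 0$ be a reduced divisor on $X$, and let $A$ be a line bundle with
$$
p\deg A>2g-2+2\deg Z .
$$
Then the map $H^1(X,A^{-1})\to H^1(X,A^{-p}(Z))$ induced by Frobenius is injective.
\end{lemma}
\begin{proof}
The sequence $0\to\cO_X\to F_*\cO_X(Z)\xrightarrow{d}F_*\omega_X(2Z)$ is exact. Tensoring with $A^{-1}$ shows that the cokernel of $A^{-1}\to F_*(A^{-p}(Z))$ is a subsheaf of $F_*(\omega_X(2Z)\otimes A^{-p})$. By the assumption on degrees this has no sections. The long exact sequence in cohomology gives the lemma.
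\end{proof}

\begin{proposition}\label{vanishing}
For a positive family, $H^0\big(C,(\cH^\vee)^{\otimes j}\big)=0$ for every $j\geq1$.
\end{proposition}
\begin{proof}
Fix a very ample line bundle $\cO_C(1)$. We claim that for each $m\geq2$, and all large $e$, there is an injection of sheaves
\begin{equation}\label{embed}
F^{e*}\cH_m^\vee\hookrightarrow\cO_C(-1)^{\oplus n}
\end{equation}
for some $n$. Granting this, $F^{e*}(\cH^\vee)^{\otimes j}$ embeds for large $e$ in a sum of copies of $\cO_C(-j)$, and so has no sections. A non-zero section of a vector bundle stays non-zero under $F^{e*}$, so the proposition follows.

To prove the claim put $A=L^{m-1}$, so that $\cH_m^\vee=R^1\pi_*A^{-1}$. The degree $\delta$ of $A$ on fibres is positive and at least $2g-2$, so $p\delta>2g-2$. Using Lemma~\ref{ample}, choose $a\geq1$ so large that
$$
A'=A^{p^a}(-D)
$$
is ample on $Y$ and $p^a\delta>2g-2+2r$. In particular $A'$ has degree $>2g-2$ on fibres. For $e\geq a$, Frobenius and the inclusion $\cO_Y\subset\cO_Y(D)$ give a chain of $p$-linear maps of sheaves on $Y$
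$$
A^{-1}\to A^{-p}\to\ldots\to A^{-p^{a-1}}\to (A')^{-1}\to(A')^{-p}\to\ldots\to(A')^{-q},\qquad q=p^{e-a}.
$$
For each line bundle in the chain, $R^1\pi_*$ is locally free and commutes with base change. Applying $R^1\pi_*$ and linearising gives a map of vector bundles
$$
F^{e*}\cH_m^\vee\longrightarrow R^1\pi_*(A')^{-q}=\mathcal{E}_q^\vee,\qquad \mathcal{E}_q:=\pi_*\big(\omega\otimes(A')^q\big).
$$
On a smooth closed fibre of $\pi$ each step of the chain is injective on $H^1$. This is Lemma~\ref{tango}, with $Z$ the marked divisor at the $a$-th step and $Z=0$ at the others. Since $k$ is perfect, our map of vector bundles is injective at a closed point of $C$. Hence it is an injection of sheaves.

Finally, $A'$ is ample, so Serre vanishing gives
$$
H^1\big(C,\mathcal{E}_q(-2)\big)\subset H^1\big(Y,\omega\otimes(A')^q\otimes\pi^*\cO_C(-2)\big)=0
$$
for large $q$. Thus $\mathcal{E}_q(-1)$ is $0$-regular in the sense of Castelnuovo and Mumford, and so is globally generated. Dualising embeds $\mathcal{E}_q^\vee$ in a sum of copies of $\cO_C(-1)$. This proves \eqref{embed}.
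\end{proof}

\section{Main result}

\begin{theorem}\label{functions}
For a positive family, $H^0(N,\cO_N)=k$. In particular $N$ is connected.
\end{theorem}
\begin{proof}
Consider the filtration of $\cA$ from Proposition~\ref{degenerate}. By Proposition~\ref{vanishing} the pieces $\operatorname{gr}_w\cA$ with $w>0$ have no global sections. Hence
$$
H^0(N,\cO_N)=H^0(C,\cA)=H^0(C,\cO_C)=k.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Combine Lemma~\ref{smoothpositive} with Theorem~\ref{functions}.
\end{proof}

\begin{sub}\label{transfer}
Let $\mathcal{X}\to\mathcal{S}$ be a finite flat morphism of Deligne--Mumford stacks of finite type over $k$, with $\mathcal{S}$ connected. If $\mathcal{X}\times_{\mathcal{S}}C$ is connected for one morphism $C\to\mathcal{S}$ then $\mathcal{X}$ is connected. Indeed, a finite flat morphism is open and closed, so every connected component of $\mathcal{X}$ surjects onto $\mathcal{S}$. Each therefore contributes a non-empty open and closed subset of $\mathcal{X}\times_{\mathcal{S}}C$.
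\end{sub}

\begin{proof}[Proof of Theorem~\ref{A}]
The stacks $\cM_{g,r}$ and $\Mbar_{g,r}$ are irreducible \cite{DM69}, and $\Nbar^\rho_{g,r}\to\Mbar_{g,r}$ is finite and flat by Proposition~\ref{degenerate}. For (1), apply \ref{transfer} to the curve from Lemma~\ref{complete} and use Theorem~\ref{B}. For (2), apply \ref{transfer} to the family from Lemma~\ref{stablepositive} and use Theorem~\ref{functions}.
\end{proof}

\begin{corollary}\label{cor}
Suppose $g\geq3$, or $g=2$ and $r\geq1$.
\begin{enumerate}
\item If $\cM'\to\cM_{g,r}$ is finite and surjective, with $\cM'$ connected, then $\cN^\rho_{g,r}\times_{\cM_{g,r}}\cM'$ is connected.
\item Any two irreducible components of $\cN^\rho_{g,r}$ are joined by a chain of components in which consecutive members meet in codimension one.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $C\to\cM_{g,r}$ as in Lemma~\ref{complete}. After replacing $C$ by a finite cover this lifts to $\cM'$. Now use Theorem~\ref{B} and \ref{transfer}.

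If (2) failed we could divide the components into two non-empty groups whose unions meet in codimension at least two. The image $\mathcal{Z}\subset\cM_{g,r}$ of this intersection would be closed of codimension at least two, and $\cA$ would have a non-trivial idempotent section away from $\mathcal{Z}$. As $\cA$ is a vector bundle on a smooth stack, this section extends across $\mathcal{Z}$, and the extension is again idempotent. This contradicts Theorem~\ref{A}.
\end{proof}

\section{Four points on the line}\label{four}

Take $G=\PGL_2$ and all radii equal to zero. The curve $\cN_{0,4}$ can be written down explicitly, and has been studied by Bouw and Wewers \cite{BW06} among others. We include the following calculation only to show that Theorem~\ref{A}(1) needs a hypothesis on $(g,r)$.

\begin{proposition}
For every odd $p$ the curve $\cN_{0,4}$ is disconnected.
\end{proposition}
\begin{proof}
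Put the marked points at $0,1,\lambda,\infty$ and let $Q=x(x-1)(x-\lambda)$. The opers with zero radii are those attached to the operators
$$
T_\beta=\partial\circ Q\circ\partial+x-\beta,\qquad\beta\in k,
$$
which have equal exponents at each of the four points. The Wronskian equation of $T_\beta$ has the solution $1/Q$, so the $p$-curvature of the associated rank two connection has trace zero. It is therefore nilpotent if and only if it has a non-zero kernel. By Cartier descent this happens if and only if $T_\beta$ has a non-zero solution in $k(x)$.

The operator $T_\beta$ is linear over $k(x^p)$, and
\begin{equation}\label{tridiagonal}
T_\beta x^j=(j+1)^2x^{j+1}-\big((1+\lambda)j(j+1)+\beta\big)x^j+\lambda j^2x^{j-1}.
\end{equation}
So it preserves the $k$-span $W$ of $1,x,\ldots,x^{p-1}$. These elements form a basis of $k(x)$ over $k(x^p)$. Hence the points of $\cN_{0,4}$ are the pairs $(\lambda,\beta)$, with $\lambda\neq0,1$, for which $\det(T_\beta|_W)=0$. By \eqref{tridiagonal} no non-zero polynomial of degree $<p-1$ is killed by $T_\beta$. So the kernel of $T_\beta|_W$ has dimension at most one.

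Write $p=2n+1$ and define an involution of $W$ by
$$
\iota(x^j)=\lambda^{j-n}x^{2n-j}.
$$
Using \eqref{tridiagonal} and the congruence $2n-j\equiv-1-j$ modulo $p$, one sees that $\iota$ commutes with $T_\beta$. Its eigenspaces $W^+$ and $W^-$ have dimensions $n+1$ and $n$, and have bases defined over $k[\lambda^{\pm1}]$. Therefore
$$
\det(T_\beta|_W)=\det(T_\beta|_{W^+})\det(T_\beta|_{W^-}).
$$
Both factors have positive degree in $\beta$. They have no common zero, since the kernel of $T_\beta|_W$ has dimension at most one. Their zero loci therefore divide $\cN_{0,4}$ into two disjoint non-empty closed subsets.
\end{proof}

\end{document}
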